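\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B (Division)}
\newtheorem*{thmC}{Theorem C (Truncation)}
\theoremstyle{definition}
\newcommand{\paraname}{}
\newtheorem{innerpara}[lemma]{\paraname}
\newenvironment{para}[1]
  {\renewcommand{\paraname}{#1}\begin{innerpara}}{\end{innerpara}}

\newcommand{\VV}{\mathscr{V}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hq}{/\!\!/}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}

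\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE Coidempotent higher commutative monoids}

\vspace{16pt}\hrule\vspace{8pt}

{\footnotesize
\noindent\textbf{Abstract.}
A coidempotent in a symmetric monoidal $\infty$-category is a map
$C\to\one$ which becomes an equivalence when tensored with $C$. Liang has
asked whether the $\infty$-category of $m$-commutative monoids has any
coidempotents besides $0$ and $\one$, having shown that it has none for
$m\le0$. We settle the first open case. Theorem~A: there are none for
$m=1$. This rests on Theorem~B, valid for every $m\ge1$: a weak ideal of
the unit which contains a non-empty finite set also contains the point.
For $m\ge2$ we answer the question only up to truncation (Theorem~C):
no truncated object distinguishes a non-zero coidempotent from the unit,
and $m$-commutative monoids in $k$-types, $k>m$, have only the two trivial
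coidempotents.\par}

\vspace{8pt}\hrule\bigskip

\section*{Introduction}

In a commutative monoid one can add up a family of elements indexed by a
finite set. In an $m$-commutative monoid, as introduced by
Harpaz~\cite{Har}, the index may be any $m$-type with finitely many
components and finite homotopy groups. These objects govern the higher
semiadditivity discovered by Hopkins and Lurie~\cite{HL} in chromatic
homotopy theory. They form a symmetric monoidal $\infty$-category $\VV_m$,
called the $m$-semiadditive mode in~\cite{CSYheight}, whose modules are
exactly the $m$-semiadditive presentable $\infty$-categories.

The coidempotents of a symmetric monoidal $\infty$-category serve as its
open subsets. In an $\infty$-topos they are the subterminal objects, and
in the stable case they correspond to smashing localisations. When there
are only the two trivial ones, Liang~\cite{Liang} speaks of a {\em smashing
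field}. He proves that $\VV_m$ is a smashing field for $-2\le m\le0$, and
asks whether this is so for all $m$ \cite[Question~4.62]{Liang}. We show
that $\VV_1$ is a smashing field. This is Theorem~A.

\bigskip

The unit of $\VV_1$ is the space of finite groupoids, so a coidempotent
$\eps:C\to\one$ assigns a finite groupoid to each point of $C$. The task is
to find a point of $C$ lying over the trivial groupoid. If $C\neq0$, it is
not hard to find one lying over a non-empty finite set $X$. One would now
like to let a group act simply transitively on $X$ and pass to the
quotient, which is an operation available in $\VV_1$. However, $\eps$ is
not assumed to be a monomorphism, and there is no evident reason why the
action should lift to $C$.

Theorem~B says that enough actions do lift. For a prime $p$, the cyclic
action on $X^p$ lifts for formal reasons, and this action is the sum of a
free one and a trivial one. We show that the trivial summand can be
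cancelled, at the cost of multiplying infinitely often by a set of
cardinality prime to $p$. These extra factors can then be divided out
again. Taking the quotient of the free summand lowers the $p$-adic
valuation of the cardinality. The argument involves groups of order prime
to $p$ in an essential way.

\bigskip

Section~\ref{sec:zero} collects the formal properties of coidempotents and
recalls the case $m=0$. Section~\ref{sec:main} introduces $\VV_m$ and
states the results. In Section~\ref{sec:image} we find the finite set $X$.
The cancellation is carried out in Section~\ref{sec:cancel}, and the
division in Section~\ref{sec:divide}, which completes the proofs of
Theorems~A and~B. Section~\ref{sec:trunc} treats general $m$.

\bigskip

Several ingredients have precedents. Section~\ref{sec:image} extends
Liang's argument for $m=0$. Lowering $p$-adic valuations by a power
operation is the method of Mathew, Naumann, and Noel~\cite{MNN}, and, in
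the higher semiadditive setting, of Carmeli, Schlank, and
Yanovski~\cite{CSYchromatic}. In those works subtraction is available,
and Section~\ref{sec:cancel} is our substitute for it. Joins of actions of
coprime orders go back to Conner and Floyd~\cite{CF}. The principle behind
Section~\ref{sec:trunc}, that a coidempotent is controlled by its image on
components, is known for connective ring spectra from Hebestreit and
Scholze~\cite{HS}; we implement it with the calculus of pushout products,
as in~\cite{ABFJ}.

We do not settle Liang's question for $m\ge2$. What we prove in that range
is Theorem~B and Theorem~C, by which the answer is affirmative once spaces
are replaced by $k$-types, for any $k>m$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coidempotents, and ordinary commutative monoids}
\label{sec:zero}

\begin{para}{Conventions}
  We work in the $\infty$-category $\Sp$ of spaces, so fibres, colimits,
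  and group actions are meant in the homotopical sense. We write $Y^{hG}$
  for homotopy fixed points, $Y\hq G$ for homotopy orbits, and $Y*Z$ for
  the join. Homology has integer coefficients. In this section $\VV$ is a
  presentably symmetric monoidal $\infty$-category, with unit $\one$,
  initial object $0$, and internal hom $\Hom$.
\end{para}

\begin{para}{Coidempotents}
  A {\em coidempotent} is a map $\eps:C\to\one$ such that
  $\eps\otimes C:C\otimes C\to C$ is an equivalence. We call $\VV$ a {\em
  smashing field} if it has exactly two coidempotents up to equivalence,
  namely $0$ and $\one$.
\end{para}

\begin{lemma}\label{formal}
  Let $\eps:C\to\one$ be a coidempotent.
  \begin{itemize}
    \item[\rm(i)] If $\eps$ factors through $0$, then $C\simeq0$.
    \item[\rm(ii)] If $\eps$ has a section, then it is an equivalence.
    \item[\rm(iii)] For every object $M$, each map $C\otimes M\to\one$ has
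    a contractible space of lifts along $\eps$.
  \end{itemize}
\end{lemma}

\begin{proof}
  In (i), the equivalence $\eps\otimes C$ factors through $0$, so $C$ is a
  retract of $0$. In (ii), $\one$ is a retract of $C$, so
  $\eps=\eps\otimes\one$ is a retract of $\eps\otimes C$. Statement (iii)
  holds because $C\otimes-$ is a colocalisation, by
  \cite[Proposition~4.8.2.4]{HA} applied to the opposite of $\VV$.
\end{proof}

\begin{para}{Weak ideals}\label{weakideal}
  A {\em weak ideal} is a map $\eps:C\to\one$ with the following two
  properties.
  \begin{itemize}
    \item[(W1)] The maps $\eps\otimes C$ and $C\otimes\eps$ are homotopic
    as lifts of $\eps\otimes\eps$ along $\eps$.
    \item[(W2)] For each prime $p$, the $\Z/p$-equivariant map
    $\eps^{\otimes p}:C^{\otimes p}\to\one$ lifts equivariantly along
    $\eps$. Here $\Z/p$ permutes the factors cyclically, and acts
    trivially on $C$ and $\one$.
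  \end{itemize}
  Every coidempotent is a weak ideal, since by Lemma~\ref{formal}(iii) the
  spaces of lifts in question are contractible.
\end{para}

\begin{para}{The case $m=0$}
  (Liang \cite[Example~4.61]{Liang}.) The unit among commutative monoids in
  $\Sp$ is the groupoid of finite sets. If $C$ is a non-zero coidempotent,
  then by Lemma~\ref{formal}(i) some point of $C$ lies over a non-empty
  set. Let $t$ be the least positive cardinality that occurs. The
  cardinalities that occur for $C\otimes C$ are sums of products of those
  for $C$, so $t\ge t^2$. Hence $t=1$, and $\eps$ has a section.
\end{para}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher commutative monoids: definition and main results}
\label{sec:main}

From now on $m\ge1$ is an integer.

\begin{para}{Higher commutative monoids}
  A space is {\em $m$-finite} if it is $m$-truncated and has finitely many
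  components and finite homotopy groups. Such spaces form an
  $\infty$-category $\Sp_m$, with core $\Sp_m^\simeq$. For $A\in\Sp_m$, a
  family $A\to\Sp_m^\simeq$ is the same thing as a map $Y\to A$ in $\Sp_m$.

  An {\em $m$-commutative monoid} is a presheaf $M$ on the
  $\infty$-category of spans $\Span(\Sp_m)$ such that restriction to
  points gives equivalences
  $$
  M(A)\simeq\Map(A,UM),\qquad\text{where } UM:=M(\pt).
  $$
  They form a presentable $\infty$-category $\VV_m$ with a zero object, and
  $U:\VV_m\to\Sp$ is conservative and preserves limits. The map $A\to\pt$
  induces an {\em integral}
  $$
  \textstyle\int_A:\Map(A,UM)\longrightarrow UM ,
  $$
  natural in $M$. The integrals over finite sets make $UM$ a commutative
  monoid, written additively.
\end{para}

\begin{para}{The tensor product}\label{tensor}
  By \cite{Har}, $\VV_m$ is an idempotent algebra among presentable
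  $\infty$-categories. It thus has a unique presentably symmetric monoidal
  structure whose unit $\one$ is the free object on a point. This structure
  is the localisation of Day convolution (cf.~\cite{BMS}); the localisation
  is compatible with Day convolution because $M(B\times-)$ lies in $\VV_m$
  whenever $M$ does.

  The unit is the presheaf represented by the point. So
  $U\one=\Sp_m^\simeq$, with disjoint union as sum and cartesian product as
  product, and the integral of a family is its total space. The functor
  $U=\Map(\one,-)$ is lax symmetric monoidal.

  For $y\in UM$ and $S\in U\one$, let $y\cdot S\in UM$ be the value at $S$
  of the morphism $y:\one\to M$. The operation $y\mapsto y\cdot S$ is
  induced by the endomorphism $M\otimes S$ of $M$, so it preserves sums.
  Morphisms commute with integrals, so for a finite set $S$ the element
  $y\cdot S$ is the $S$-fold sum of $y$. For the same reason, if a finite
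  group $H$ is regarded as the family $\pt\to BH$, then
  \begin{equation}\label{regular}
    \textstyle\int_{BH}(y\cdot H)\ \simeq\ y\cdot\pt\ =\ y ,
  \end{equation}
  naturally in $y$ and $M$.
\end{para}

\begin{para}{Images}
  The {\em image} of a map $\alpha:M\to\one$ is the class of $m$-finite
  spaces equivalent to $\alpha(y)$ for some $y\in UM$. The image contains
  the point if and only if $\alpha$ has a section.
\end{para}

\begin{para}{Truncated monoids}\label{truncated}
  Let $\VV_m^{\le k}\subset\VV_m$ consist of those $M$ for which $UM$ is
  $k$-truncated. This subcategory is reflective and is preserved by every
  $\Hom(N,-)$. It is therefore presentably symmetric monoidal, with the
  same limits and internal homs as $\VV_m$. If $k>m$ it also has the same
  unit, since $\Sp_m^\simeq$ is $(m+1)$-truncated.
\end{para}

\begin{thmA}
  The $\infty$-category $\VV_1$ is a smashing field.
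\end{thmA}

\begin{thmB}
  If the image of a weak ideal in $\VV_m$ contains a non-empty finite set,
  then it contains the point.
\end{thmB}

In particular, a coidempotent in $\VV_m$ with a non-empty finite set in its
image is the unit.

\begin{thmC}
  For every non-zero coidempotent $C$ in $\VV_m$ and every truncated $W$,
  the map $\Map(\one,W)\to\Map(C,W)$ is an equivalence. Moreover,
  $\VV_m^{\le k}$ is a smashing field for every $k>m$.
\end{thmC}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The image of a coidempotent}
\label{sec:image}

In this section $\VV$ denotes either $\VV_m$ or $\VV_m^{\le k}$ with $k>m$.

\begin{para}{Closed classes}\label{closed}
  A class $\KK$ of $m$-finite spaces, stable under equivalence, is {\em
  closed} if $Y\in\KK$ whenever there is a map $Y\to A$ in $\Sp_m$ with all
  fibres in $\KK$. The families with fibres in $\KK$ then form a subobject
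  $\one_\KK$ of $\one$, and every subobject of $\one$ arises in this way.

  Note that a map $M\to W'$ factors through a monomorphism $W\to W'$ as
  soon as every point of $UM$ lands in $UW$. Indeed, the projection
  $M\times_{W'}W\to M$ is then an equivalence on underlying spaces.
\end{para}

\begin{lemma}\label{product}
  Let $\alpha:M\to\one$ and $\beta:N\to\one$ be maps, and let $\KK$ be a
  closed class containing $\alpha(y)\times\beta(z)$ for all $y\in UM$ and
  $z\in UN$. Then $\KK$ contains the image of $\alpha\otimes\beta$.
\end{lemma}

\begin{proof}
  The adjoint $M\to\Hom(N,\one)$ of $\alpha\otimes\beta$ sends $y$ to the
  morphism $z\mapsto\alpha(y)\times\beta(z)$, which factors through
  $\one_\KK$. So the adjoint factors through the monomorphism
  $\Hom(N,\one_\KK)\to\Hom(N,\one)$.
\end{proof}

\begin{para}{A substitute for cardinality}
  Integrals can decrease cardinalities, so we need another measure of size.
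  For a connected $m$-finite space $Y$, let $Z_j(Y)\subset\pi_jY$ be the
  hypercentre: the subgroup of elements all of whose sufficiently long
  iterated commutators with elements of $\pi_1Y$ are trivial. Put
  $$
  \nu(Y):=|\pi_mY|\cdot\prod_{1\le j<m}[\pi_jY:Z_j(Y)].
  $$
  For general $Y$ let $\nu(Y)$ be the maximum over the components, and put
  $\nu(\emptyset)=\infty$. Then $\nu(Y\times Z)=\nu(Y)\,\nu(Z)$.
\end{para}

\begin{lemma}\label{nu}
  For each $t$, the class of spaces with $\nu\ge t$ is closed.
\end{lemma}

\begin{proof}
  Let $Y\to A$ be a map in $\Sp_m$, let $F$ be a component of a fibre, and
  let $Y'$ be the component of $Y$ to which it maps. It is enough to show
  that $\nu(F)\le\nu(Y')$. Consider the exact sequence
  $$
  \pi_{j+1}A\longrightarrow\pi_jF\longrightarrow\pi_jY'.
  $$
  For $j=m$ the first group vanishes, so $|\pi_mF|\le|\pi_mY'|$. For every
  $j$, the image of the first map is fixed by $\pi_1F$. Hence the preimage
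  of $Z_j(Y')$ is contained in $Z_j(F)$, which gives
  $[\pi_jF:Z_j(F)]\le[\pi_jY':Z_j(Y')]$.
\end{proof}

\begin{prop}\label{nilpotent}
  The image of a non-zero coidempotent in $\VV$ contains a non-empty
  $(m-1)$-truncated space with nilpotent components. In particular, for
  $m=1$ it contains a non-empty finite set.
\end{prop}

\begin{proof}
  Let $t$ be the least value of $\nu$ on the image of $\eps$. It is finite,
  for otherwise $\eps$ would factor through $\one_{\{\emptyset\}}=0$. By
  Lemmas~\ref{product} and~\ref{nu}, we have $\nu\ge t^2$ on the image of
  $\eps\otimes\eps$. But $\eps\otimes\eps$ and $\eps$ have the same image.
  So $t=1$, which is the assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fibres of a weak ideal, and cancellation}
\label{sec:cancel}

In this section and the next, $\eps:C\to\one$ is a weak ideal in $\VV_m$.

\begin{para}{The fibres}\label{fibres}
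  Let $\Phi(Y)$ be the fibre of $UC\to U\one$ over $Y$. This defines a
  functor $\Phi:\Sp_m^\simeq\to\Sp$, and $\Phi(Y)$ is non-empty precisely
  when $Y$ is in the image. The operations of Section~\ref{sec:main} are
  natural in $M$, so they pass to the fibres. We obtain a sum
  $$
  \Phi(Y)\times\Phi(Z)\longrightarrow\Phi(Y\sqcup Z),
  $$
  which makes $\Phi$ lax symmetric monoidal, and a multiplication
  $$
  \mu_S:\Phi(Y)\longrightarrow\Phi(Y\times S),
  $$
  which is natural in $Y$ and $S$ and preserves sums. If a finite group $G$
  acts on $Y$, integration over $BG$ gives a map
  \begin{equation}\label{quotient}
    \Phi(Y)^{hG}\longrightarrow\Phi(Y\hq G).
  \end{equation}
  By \eqref{regular}, for a finite group $H$ the composite
  \begin{equation}\label{retract}
    \Phi(Y)\xrightarrow{\ \mu_H\ }\Phi(Y\times H)^{hH}
    \longrightarrow\Phi(Y)
  \end{equation}
  is homotopic to the identity, naturally in $Y$.
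\end{para}

\begin{para}{Joins and powers}\label{joins}
  Let $D$ be the pushout of
  $C\otimes\one\leftarrow C\otimes C\to\one\otimes C$. Property (W1)
  provides a map $D\to C$ over $\one$ which is the identity on both copies
  of $C$. Consider the composite
  $$
  (UC\times U\one)\sqcup_{UC\times UC}(U\one\times UC)
  \longrightarrow UD\longrightarrow UC .
  $$
  It lies over the product $U\one\times U\one\to U\one$, and on fibres it
  gives a map
  \begin{equation}\label{join}
    \Phi(Y)*\Phi(Z)\longrightarrow\Phi(Y\times Z),
  \end{equation}
  natural in $Y$ and $Z$, which restricts to $\mu_Z$ on $\Phi(Y)$ and to
  $\mu_Y$ on $\Phi(Z)$. The pairings $UM\times UN\to U(M\otimes N)$ and the
  map $UD\to UC$ commute with multiplication by elements of $U\one$. Hence
  the square
  \begin{equation}\label{square}
  \begin{CD}
    \Phi(Y)*\Phi(Z) @>>> \Phi(Y\times Z)\\
    @V{\mu_S*\id}VV @VV{\mu_S}V\\
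    \Phi(Y\times S)*\Phi(Z) @>>> \Phi(Y\times S\times Z)
  \end{CD}
  \end{equation}
  commutes, naturally in $Y$, $Z$, and $S$.

  A point $x\in\Phi(X)$ determines a homotopy fixed point $x^{\otimes p}$
  of $U(C^{\otimes p})$. By (W2) it yields a point
  \begin{equation}\label{power}
    x^p\in\Phi(X^p)^{h\Z/p},
  \end{equation}
  where $\Z/p$ permutes the factors of $X^p$ cyclically.
\end{para}

\begin{para}{The telescope}\label{telescope}
  For the rest of this section, fix a set $X$ with $n\ge2$ elements and a
  point $x\in\Phi(X)$. Put $H:=\Z/(n+1)$. For a finite set $Y$ define
  $$
  \Psi(Y):=\colim\big(\Phi(Y)\xrightarrow{\mu_H}\Phi(Y\times H)
  \xrightarrow{\mu_H}\Phi(Y\times H^2)\longrightarrow\cdots\big).
  $$
  The group $H^i$ acts on the sequence from stage $i$ onwards, by
  translation of the first $i$ coordinates, and hence on $\Psi(Y)$. A point
  $z\in\Phi(Z)$ defines a map
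  $$
  +z:\Psi(Y)\longrightarrow\Psi(Y\sqcup Z),
  $$
  natural in $Y$, which at stage $i$ adds $\mu_{H^i}(z)$.
\end{para}

\begin{para}{Elements}
  Fix a finite complex $K$. By an {\em element over $Y$} we mean a free
  homotopy class $K\to\Phi(Y)$. Points of $\Phi(Y)$ count as constant
  elements. Elements can be transported along bijections, and elements over
  disjoint sets can be added. The sum is associative, commutative, and
  compatible with transport. For elements $a_1,\dots,a_r$ over $Y$, we
  write $(a_1,\dots,a_r)$ for the sum over $Y\times\{1,\dots,r\}$ which has
  $a_j$ on the $j$th copy of $Y$.

  Restricting \eqref{join} to the cone $\Phi(Y)*\{x\}$ shows that
  $\mu_X:\Phi(Y)\to\Phi(Y\times X)$ is homotopic to the constant map at
  $\mu_Y(x)$. After numbering $X$, this says that
  \begin{equation}\label{nfold}
    (\,\underbrace{a,\dots,a}_{n}\,)=\mu_Y(x)
    \qquad\text{for every element $a$ over $Y$.}
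  \end{equation}
  The right-hand side does not depend on $a$, and it is a sum of $|Y|$
  copies of $x$.

  For elements $a,b$ over $Y$, write $a\sim b$ if $a+c=b+c$ for some
  element $c$ over some finite set. This is an equivalence relation,
  compatible with sums and transport. By \eqref{nfold}, we may always take
  $c$ to be a sum of copies of $x$: just add $n-1$ further copies of $c$.
\end{para}

\begin{lemma}\label{exchange}
  Let $a$ and $b$ be elements over a non-empty finite set $Y$.
  \begin{itemize}
    \item[\rm(i)] They have the same image in $[K,\Psi(Y)]$ if and only if
    $a\sim b$.
    \item[\rm(ii)] We have $(a,b)\sim(b,a)$.
    \item[\rm(iii)] For every permutation $g$ of $Y$, we have $g^na\sim a$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) The image of $a$ at stage $i$ is a sum of $(n+1)^i$ copies of $a$.
  Since $n$ divides $(n+1)^i-1$, Equation~\eqref{nfold} allows us to write
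  it as $a+c_i$. Here $c_i$ lies over $Y\times(H^i\smallsetminus0)$, does
  not depend on $a$, and is a sum of copies of $x$. The number of copies
  tends to infinity with $i$, because $Y$ is non-empty. The claim follows,
  as $[K,-]$ preserves sequential colimits.

  (ii) Over $n+1$ copies of $Y$ we have
  $$
  (a,b,b,\dots,b)=(a,a,a,\dots,a)=(b,a,b,\dots,b).
  $$
  The first equality is \eqref{nfold} applied to all places but the first,
  and the second is \eqref{nfold} applied to all places but the second.

  (iii) Transporting (ii) along $g\sqcup\id$, and then using (ii) again, we
  find
  $$
  (ga,b)\sim(gb,a)\sim(a,gb).
  $$
  So up to $\sim$ we can move $g$ from one place to another. Over $n$
  copies of $Y$ this gives
  $$
  (a,a,\dots,a)=(ga,ga,\dots,ga)\sim(g^na,a,\dots,a),
  $$
  and hence $a\sim g^na$.
\end{proof}

\begin{prop}[Cancellation]\label{cancel}
  Let $Y$ be a non-empty finite set in the image of $\eps$.
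  \begin{itemize}
    \item[\rm(i)] For every finite set $Z$ and every $z\in\Phi(Z)$, the map
    $+z:\Psi(Y)\to\Psi(Y\sqcup Z)$ is a homology isomorphism.
    \item[\rm(ii)] Each $H^i$ acts trivially on the homology of $\Psi(Y)$.
  \end{itemize}
\end{prop}

\begin{proof}
  (i) We first show that $+z$ is a bijection on $[K,-]$ for every finite
  complex $K$. Since we may replace $Y$, $Z$, and $z$ by $Y\times H^i$,
  $Z\times H^i$, and $\mu_{H^i}(z)$, it is enough to treat classes coming
  from stage $0$. If $a+z\sim b+z$ then $a\sim b$, so injectivity follows
  from Lemma~\ref{exchange}(i).

  For surjectivity, let $b$ be an element over $Y\sqcup Z$. Choose
  $y\in\Phi(Y)$ and put $d:=y+z$. By \eqref{nfold}, in the image of $b$ at
  stage $i$ we may replace all copies of $b$ but one by $d$. So this image
  is
  $$
  b+c_i+z',
  $$
  where $c_i$ is as in the previous proof, and $z'$ is the sum of copies of
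  $z$ over $Z\times(H^i\smallsetminus0)$. A sum of $n$ copies of $d$ is a
  sum of copies of $x$. For large $i$ we can therefore write $c_i=d'+c'$,
  where $d'$ is the transport of $d$ to some subset of
  $Y\times(H^i\smallsetminus0)$. Let $b'$ be the transport of $b$ along the
  same bijection. By Lemma~\ref{exchange}(ii) we have $b+d'\sim d+b'$, so
  $$
  b+c_i+z'\ \sim\ (y+b'+c')+(z+z').
  $$
  The first bracket is an element over $Y\times H^i$, and the second is
  $\mu_{H^i}(z)$. By Lemma~\ref{exchange}(i), the class of $b$ is in the
  image of $+z$.

  Every homology class is carried by a finite complex, so $+z$ is
  surjective on homology. Suppose that $f:K\to\Psi(Y)$ and $\xi\in H_*K$
  are such that $f_*\xi$ dies in $\Psi(Y\sqcup Z)$. Then $(+z)\circ f$
  extends over a finite complex $K'\supset K$ in which $\xi$ dies. The
  extension lifts up to homotopy to a map $f':K'\to\Psi(Y)$, and
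  $f'|_K\simeq f$ by injectivity. Hence $f_*\xi=0$.

  (ii) An element $g\in H^i$ acts on $Y\times H^j$, for $j\ge i$, by a
  permutation with $g^n=g^{-1}$. By parts (iii) and (i) of
  Lemma~\ref{exchange}, it acts trivially on $[K,\Psi(Y)]$ for every finite
  $K$, and hence on homology.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homotopy fixed points, and division (Theorems~A and~B)}
\label{sec:divide}

Proposition~\ref{cancel} will produce a homotopy fixed point at the end of
a telescope. To bring it back by means of \eqref{retract}, we must make it
invariant under the groups $H^i$ as well. We use the localisations
$Y\mapsto Y[1/r]$ of simply connected spaces~\cite{BK}. They are
functorial, tensor the homotopy groups with $\Z[1/r]$, and commute with
sequential colimits.

\begin{lemma}\label{coprime}
  Let a finite group $G$ act on a simply connected space $Y$, and suppose
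  that $|G|$ acts invertibly on $\pi_*Y$. Then $Y^{hG}$ is non-empty and
  simply connected, and $\pi_*(Y^{hG})=(\pi_*Y)^G$.
\end{lemma}

\begin{proof}
  Use obstruction theory along the Postnikov tower of $Y$. The groups
  $H^s(G;\pi_jY)$ vanish for $s>0$.
\end{proof}

\begin{lemma}\label{average}
  Let $P$ be a finite $p$-group and $H$ a finite group of order prime to
  $p$. Let $Y_0\to Y_1\to\cdots$ be a sequence of $2$-connected spaces with
  colimit $Y_\infty$. Suppose that $P\times H^i$ acts on $Y_i$, and that
  $Y_i\to Y_{i+1}$ is $P\times H^{i+1}$-equivariant, the last factor $H$
  acting trivially on $Y_i$. Assume that
  \begin{itemize}
    \item[\rm(a)] each $H^i$ acts trivially on the homology of $Y_\infty$,
    \item[\rm(b)] $P$ has a homotopy fixed point in $Y_\infty$.
  \end{itemize}
  Then $P$ has a homotopy fixed point in $\colim_i Y_i^{hH^i}$.
\end{lemma}

\begin{proof}
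  By Lemma~\ref{coprime} we can choose a point $e\in Y_0[1/p]^{hP}$. Its
  image in $Y_i[1/p]$ is a homotopy fixed point for $P\times H^i$. Let
  $T_i$ be the fibre of $Y_i\to Y_i[1/p]$ over this point, for
  $0\le i\le\infty$. The $T_i$ form an equivariant sequence with colimit
  $T_\infty$. There are exact sequences
  \begin{equation}\label{torsion}
    0\to\pi_{j+1}Y_i\otimes\Z/p^\infty\to\pi_jT_i\to
    \operatorname{Tor}(\pi_jY_i,\Z/p^\infty)\to0,
  \end{equation}
  so $T_i$ is simply connected with $p$-power torsion homotopy groups. The
  space $Y_\infty[1/p]^{hP}$ is connected by Lemma~\ref{coprime}, so (b)
  implies that $T_\infty^{hP}$ is non-empty.

  We claim that $H^i$ acts trivially on $\pi_*T_\infty$. An action of $H^i$
  on a $\Z_{(p)}$-module is trivial if it is trivial on the quotients of a
  finite filtration. So by \eqref{torsion} it is enough to treat
  $\pi_*L$, where $L$ is the $p$-localisation of $Y_\infty$. Suppose that
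  the action is trivial on $\pi_rL$ for $r<j$. By the Serre spectral
  sequence it is then trivial on the homology of the Postnikov stage
  $\tau_{<j}L$. Now (a) and the exact sequence
  $$
  H_{j+1}(\tau_{<j}L)\longrightarrow\pi_jL\longrightarrow H_j(L)
  $$
  show that it is trivial on $\pi_jL$. This proves the claim.

  By Lemma~\ref{coprime}, $T_i^{hH^i}$ is simply connected with homotopy
  groups $(\pi_*T_i)^{H^i}$. The $P$-equivariant map
  $$
  \colim_i T_i^{hH^i}\longrightarrow T_\infty
  $$
  is therefore injective on homotopy groups. It is also surjective, since
  by the claim a class in $\pi_*T_i$ and its average over $H^i$ have the
  same image in $\pi_*T_\infty$. So it is an equivalence, and $P$ has a
  homotopy fixed point in its source. The source maps equivariantly to
  $\colim_iY_i^{hH^i}$.
\end{proof}

\begin{para}{Triple joins}\label{triple}
  Let a non-trivial finite group $\Gamma$ act on a finite set $X$, and let
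  $x\in\Phi(X)$. The orbit of $x$ is an equivariant map $\Gamma\to\Phi(X)$.
  Applying \eqref{join} twice, we get a $\Gamma^3$-equivariant map
  $$
  J_\Gamma:=\Gamma*\Gamma*\Gamma\longrightarrow\Phi(X^3).
  $$
  The space $J_\Gamma$ is a wedge of $2$-spheres. Hence for non-empty $Y$,
  the join $Y*J_\Gamma$ is $2$-connected, and naturally in $Y$ we have
  \begin{equation}\label{kunneth}
    \widetilde H_j(Y*J_\Gamma)\cong
    \widetilde H_{j-3}(Y)\otimes H_2(J_\Gamma).
  \end{equation}
\end{para}

\begin{prop}\label{lower}
  Suppose that the image of $\eps$ contains a non-empty finite set whose
  cardinality has $p$-adic valuation $v\ge1$. Then it contains one whose
  cardinality has $p$-adic valuation $v-1$.
\end{prop}

\begin{proof}
  Let $X$ be the given set, $n$ its cardinality, and $x\in\Phi(X)$. Define
  $H$ and $\Psi$ as in \ref{telescope}. The order $n+1$ of $H$ is prime to
  $p$. As a $\Z/p$-set,
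  $$
  X^p=F\sqcup X ,
  $$
  where $X$ is the diagonal, with trivial action, and $F$ is free of
  cardinality $n^p-n$. This is a positive multiple of $n$, so $F$ is in the
  image of $\eps$.

  Let $\Gamma:=\Z/p^v$ act freely on $X$. Put $P:=\Z/p\times\Gamma^3$, with
  the first factor acting on $F$ and $X^p$, and the second on $J_\Gamma$
  and $X^3$. We apply Lemma~\ref{average} to
  $$
  Y_i:=\Phi(F\times H^i)*J_\Gamma,\qquad Y_\infty=\Psi(F)*J_\Gamma .
  $$
  Condition (a) follows from Proposition~\ref{cancel}(ii) and
  \eqref{kunneth}. For (b), consider the $P$-equivariant map
  $$
  (+x)*\id:\Psi(F)*J_\Gamma\longrightarrow\Psi(X^p)*J_\Gamma .
  $$
  By Proposition~\ref{cancel}(i) and \eqref{kunneth}, it is a homology
  isomorphism of simply connected spaces, and hence an equivalence. The
  point $x^p$ of \eqref{power} gives a homotopy fixed point of $P$ in
  $\Psi(X^p)$, on which $\Gamma^3$ acts trivially. So (b) holds, and $P$
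  has a homotopy fixed point in $\colim_iY_i^{hH^i}$.

  The join \eqref{join}, followed by $i$ integrations over $BH$, gives
  $P$-equivariant maps
  $$
  Y_i^{hH^i}\longrightarrow\Phi(F\times X^3\times H^i)^{hH^i}
  \longrightarrow\Phi(F\times X^3).
  $$
  By \eqref{square} and \eqref{retract}, these commute with the transition
  maps up to $P$-equivariant homotopy. They therefore define a
  $P$-equivariant map on the colimit, and we conclude that
  $\Phi(F\times X^3)^{hP}$ is non-empty. The action of $P$ on $F\times X^3$
  is free, so by \eqref{quotient} the image of $\eps$ contains a set of
  cardinality
  $$
  \frac{(n^p-n)\,n^3}{p^{3v+1}} .
  $$
  Since $n^{p-1}-1$ is prime to $p$, this number has valuation $v-1$.
\end{proof}

\begin{prop}\label{two}
  If the image of $\eps$ contains sets $X$ and $X'$ of coprime
  cardinalities $r,s\ge2$, then it contains the point.
\end{prop}

\begin{proof}
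  Let $\Gamma=\Z/r$ and $\Gamma'=\Z/s$ act simply transitively on $X$ and
  $X'$. Then $G:=\Gamma^3\times\Gamma'^3$ acts simply transitively on
  $X^3\times X'^3$, and we have a $G$-equivariant map
  $$
  Y:=J_\Gamma*J_{\Gamma'}\longrightarrow\Phi(X^3\times X'^3).
  $$
  By \eqref{quotient} it is enough to show that $Y^{hG}$ is non-empty. As
  $r$ and $s$ are coprime, the sequence
  $0\to\pi\to\pi[1/r]\oplus\pi[1/s]\to\pi[1/rs]\to0$ is exact for every
  abelian group $\pi$. Hence
  $$
  Y^{hG}\simeq Y[1/r]^{hG}\times_{Y[1/rs]^{hG}}Y[1/s]^{hG}.
  $$
  The group $G$ acts on $J_\Gamma$ through $\Gamma^3$, so by
  Lemma~\ref{coprime} it has a homotopy fixed point in $J_\Gamma[1/r]$, and
  hence in $Y[1/r]$. In the same way it has one in $Y[1/s]$. Finally
  $Y[1/rs]^{hG}$ is connected, again by Lemma~\ref{coprime}. So the
  pullback is non-empty.
\end{proof}

\begin{thmB}
  If the image of a weak ideal in $\VV_m$ contains a non-empty finite set,
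  then it contains the point.
\end{thmB}

\begin{proof}
  The cardinalities of the finite sets in the image form an additive
  submonoid of $\mathbb N$. By repeated use of Proposition~\ref{lower}, for
  each prime $p$ it contains a number prime to $p$. Its greatest common
  divisor is thus $1$, so it contains all large integers. Apply
  Proposition~\ref{two} to two consecutive ones.
\end{proof}

\begin{thmA}
  The $\infty$-category $\VV_1$ is a smashing field.
\end{thmA}

\begin{proof}
  A non-zero coidempotent is a weak ideal by \ref{weakideal}, and its image
  contains a non-empty finite set by Proposition~\ref{nilpotent}. By
  Theorem~B it has a section, and by Lemma~\ref{formal}(ii) it is an
  equivalence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Truncated monoids (Theorem~C)}
\label{sec:trunc}

Again $\VV$ denotes either $\VV_m$ or $\VV_m^{\le k}$ with $k>m$. We first
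show that a non-zero coidempotent factors through no proper subobject of
$\one$. Idempotence then carries this statement from monomorphisms to all
truncated maps.

\begin{lemma}\label{generate}
  If a closed class $\KK$ contains a non-empty $(m-1)$-truncated space $X$
  with nilpotent components, then it contains the point.
\end{lemma}

\begin{proof}
  The class $\KK$ is stable under products with $m$-finite spaces. It is
  also stable under homotopy orbits for finite groups, and for the groups
  $E=K(\Z/p,j)$ with $j\le m-1$, since $BE$ is then $m$-finite. Write
  $X=X'\sqcup X''$. If $E$ acts on $X'\times E$ in any way, and on
  $X''\times E$ by translation, we find
  $$
  \big((X'\times E)\hq E\big)\sqcup X''\in\KK .
  $$
  Letting $E$ act through $X'$, or trivially, we obtain two moves which
  preserve membership of $\KK$ and leave $X''$ unchanged:
  \begin{itemize}
    \item[(a)] if $X'\to B$ is a principal $E$-fibration, replace $X'$ by
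    $B\times E$;
    \item[(b)] replace $X'$ by $X'\times E\times BE$.
  \end{itemize}

  Each component of $X$ is a finite tower of principal fibrations with
  fibres $K(\Z/p,j)$, $1\le j\le m-1$. By (a) we may assume that each
  component is a product of such spaces. Record its factors by a vector in
  the free abelian group on symbols $e_{p,j}$, $1\le j\le m-1$. Move (b)
  with $1\le j\le m-2$ adds $e_{p,j}+e_{p,j+1}$ to this vector. If $m\ge2$,
  move (b) with $j=0$ adds $e_{p,1}$ and creates $p$ copies of the
  component, which from then on we treat together. These increments
  generate the group. Consequently any finite set of vectors can be brought
  to a common value by adding increments.

  So $\KK$ contains a space $S\times X_0$, where $S$ is a non-empty finite
  set and $X_0$ is a product of spaces $K(\Z/p,j)$ with $j\le m-1$. Divide
  by a group acting simply transitively on $S$, and then by each factor of
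  $X_0$.
\end{proof}

\begin{para}{Pullback homs}
  For a coidempotent $\eps:C\to\one$ and a map $f:W\to W'$, write
  $$
  \langle\eps,f\rangle:W\longrightarrow\Hom(C,W)\times_{\Hom(C,W')}W'
  $$
  for the induced map. This construction commutes with forming diagonals:
  $\Delta\langle\eps,f\rangle\simeq\langle\eps,\Delta f\rangle$. By
  adjunction, $\langle\eps,\langle\eps,f\rangle\rangle$ is the pullback hom
  of $f$ with the map $D\to\one$, where $D$ is the pushout of
  $C\leftarrow C\otimes C\to C$. Both legs of this pushout are
  equivalences, so
  \begin{equation}\label{twice}
    \langle\eps,\langle\eps,f\rangle\rangle\simeq\langle\eps,f\rangle .
  \end{equation}
\end{para}

\begin{prop}\label{orthogonal}
  If $\eps$ is a non-zero coidempotent in $\VV$, and $f$ is $j$-truncated
  for some $j$, then $\langle\eps,f\rangle$ is an equivalence.
\end{prop}

\begin{proof}
  Suppose first that $f$ is a monomorphism. On underlying spaces,
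  $\langle\eps,f\rangle$ is then an inclusion between two unions of
  components of $\Map(\one,W')$. We have to show that a map $w:\one\to W'$
  factors through $W$ if $w\circ\eps$ does. The pullback of $W$ along $w$
  is $\one_\KK$ for a closed class $\KK$ containing the image of $\eps$. By
  Proposition~\ref{nilpotent} and Lemma~\ref{generate}, $\KK$ contains the
  point. So $w$ factors through $W$.

  Now let $f$ be $j$-truncated, with $j\ge-1$. Then $\Delta^{j+1}f$ is a
  monomorphism, so $\Delta^{j+1}\langle\eps,f\rangle$ is an equivalence.
  This means that $\langle\eps,f\rangle$ is $(j-1)$-truncated. Thus each
  application of $\langle\eps,-\rangle$ lowers the truncation level, until
  an equivalence is reached. By \eqref{twice}, one application has the same
  effect as any positive number of them.
\end{proof}

\begin{thmC}
  For every non-zero coidempotent $C$ in $\VV_m$ and every truncated $W$,
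  the map $\Map(\one,W)\to\Map(C,W)$ is an equivalence. Moreover,
  $\VV_m^{\le k}$ is a smashing field for every $k>m$.
\end{thmC}

\begin{proof}
  For the first statement, apply Proposition~\ref{orthogonal} to $W\to0$.
  In $\VV_m^{\le k}$ the same argument applies to every object $W$, so a
  non-zero coidempotent is an equivalence by the Yoneda lemma.
\end{proof}

\begin{para}{What remains open}
  For $m\ge2$, a non-trivial coidempotent in $\VV_m$ could not be
  truncated, by Theorem~C, and its image could contain no non-empty finite
  set, by Theorem~B. We do not know whether one exists. The space supplied
  by Proposition~\ref{nilpotent} may now be connected, like $B\Z/p$.
  Multiplication by such a space is not an iterated sum, and we have no
  counterpart of Lemma~\ref{exchange} in that case.
\end{para}

\end{document}
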